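\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Cat}{\operatorname{Cat}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf Why do (random) trees grow on so few leaves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Caraceni, Curien and Stephenson proved that the leaf-growth measure of a uniform plane binary tree of size $n$ is essentially carried by
$$n^{3(2-\sqrt3)+o(1)}\ \text{leaves}.$$
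We give a short and elementary proof of this theorem. An exact identity expresses the first step of the path to a random leaf through the arcsine law, and two inductions on $n$ do the rest. The argument also shows that the logarithm of the mass of a random leaf has mean $-3(2-\sqrt3)\log n+O(1)$ and variance $O(\log n)$. The same identity yields the discrete multifractal spectrum.
\end{abstract}

\section{Introduction}

Uniform random trees can be generated by a variety of growth procedures, and among the most natural are those that only act on the leaves. Let $\tau_n$ be a uniform plane binary tree of \textbf{size} $n$, meaning that it has $n$ internal vertices and $n+1$ leaves. Luczak and Winkler~\cite{LW04} showed that one can turn $\tau_n$ into a uniform tree of size $n+1$ by giving two children to a well-chosen random leaf. Caraceni and Stauffer~\cite{CS20} found an explicit law for this leaf. Their rule now has a bijective explanation~\cite{CCFT26} and a continuous counterpart~\cite{CFT25}. We are concerned here with the question, answered by Caraceni, Curien and Stephenson~\cite{CCS26}, of how many leaves really take part in the growth.

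\paragraph{The leaf-growth measure.}
The measure $\nu_t$ on the leaves of a binary tree $t$ is defined recursively. If $t$ has size $0$, its only vertex has mass $1$. Otherwise, let $t'$ be the subtree of the root that contains the leaf $l$, let $a$ be its size, and let $b$ be the size of the other subtree. Then
\begin{equation}\label{eq:def}
\nu_t(l)=C(a,b)\,\nu_{t'}(l),\qquad\text{where}\quad
C(a,b)=\frac{(a+1)(2a+1)(a+3b+3)}{(a+b+1)(a+b+2)(2a+2b+3)}.
\end{equation}
Expanding the numerators gives $C(a,b)+C(b,a)=1$, so $\nu_t$ is a probability measure. We shall need nothing about $\nu_t$ beyond this definition.

\paragraph{Fractal properties.}
Our purpose is to give a simple proof of the main result of~\cite{CCS26}.

\begin{thm}[{\cite[Theorem 1.1]{CCS26}}]\label{thm:main}
Let $\gamma=3(2-\sqrt3)$ and $\veps>0$. As $n\to\infty$,
$$\nu_{\tau_n}\big(\{l : n^{-\gamma-\veps}\leq\nu_{\tau_n}(l)\leq n^{-\gamma+\veps}\}\big)\longrightarrow1\quad\text{in probability}.$$
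For every $\delta\in(0,1)$, with high probability some set of at most $n^{\gamma+\veps}$ leaves has mass at least $1-\delta$. On the other hand, the largest mass of a set of at most $n^{\gamma-\veps}$ leaves tends to $0$ in probability.
\end{thm}

A phenomenon of the same kind occurs for harmonic measure on random trees~\cite{CLG17}. We shall obtain a little more than is stated (Proposition~\ref{prop:moments}): the mean entropy of $\nu_{\tau_n}$ is $\gamma\log n+O(1)$, and $\veps$ may depend on $n$ as long as $\veps\sqrt{\log n}\to\infty$. As a by-product we also recover the multifractal spectrum, which plays no role in the proof of Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.2]{CCS26}}]\label{thm:spectrum}
Put $\cc(x)=x^2(3-2x)$. For each $\alpha\in\R$, the function
$$\beta\longmapsto I(\alpha,\beta)=\int_0^1\frac{\cc(x)^{\alpha+1}x^{-\beta}+\cc(1-x)^{\alpha+1}(1-x)^{-\beta}-1}{(x(1-x))^{3/2}}\,\dd x$$
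has a unique zero $\beta(\alpha)$, and $\E\big[\sum_{l}\nu_{\tau_n}(l)^{\alpha+1}\big]=n^{-\beta(\alpha)+o(1)}$, the sum being over the leaves of $\tau_n$.
\end{thm}

The scaling limit on the Brownian tree, which is a separate result of~\cite{CCS26}, is neither used nor reproved here.

\paragraph{The two proofs compared.}
The only earlier proof of Theorem~\ref{thm:main} that we know is in \cite[Section 4.1]{CCS26}. It runs the path from the root to a random leaf in continuous time, stops it when the remaining subtree has bounded size, estimates this stopping time from both sides, and applies Doob's inequality to two compensated jump processes. The drifts and variances are singular Riemann sums, which are treated by Stirling's formula and a domination argument in \cite[Section 2.3]{CCS26}.

We keep from that paper the decomposition at the root, and the idea of comparing the loss of mass with the loss of size along the path. The new ingredient is Lemma~\ref{lem:identity}: the \emph{distribution function} of the first step is a quadratic polynomial times the discrete arcsine law. The singular sums then become averages of bounded functions, and the $\sqrt3$ appears as the mean of $1/(2+\cos\Theta)$ for a uniform angle $\Theta$. Next, we bound the error made at each step by a multiple of the expected decrease of a harmonic number. These bounds telescope, so that no time change, stopping time or martingale is needed. Bounding a recurrence inductively by a known sequence is a standard device; see Aldous and Pittel~\cite{AP23} for its systematic use on another model of random trees.

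\section{The first step towards a random leaf: an arcsine law}\label{sec:first}

Throughout, $L_n$ is a leaf of $\tau_n$ sampled according to $\nu_{\tau_n}$, and
$$M_n=\nu_{\tau_n}(L_n),\qquad W_n=(n+1)(2n+1)M_n.$$
In particular $W_0=1$. For $n\geq1$, let $A_n\in\{0,\dots,n-1\}$ be the size of the subtree of the root that contains $L_n$. In this section we write a recursion for $W_n$ and find the law of $A_n$.

\subsection{Decomposition at the root}

Recall that there are $\Cat(n)=\frac1{n+1}\binom{2n}n$ binary trees of size $n$. Let $n=a+b+1$, and fix a tree $t'$ of size $a$ with a leaf $l$. There are $2\Cat(b)$ ways to choose a side for $t'$ and a sibling of size $b$. By~\eqref{eq:def}, the subtree of the root containing $L_n$, marked at $L_n$, is therefore equal to $(t',l)$ with probability $2\Cat(b)C(a,b)\nu_{t'}(l)/\Cat(n)$. It follows that
\begin{equation}\label{eq:law}
\pr(A_n=a)=\frac{2\Cat(a)\Cat(b)}{\Cat(n)}\,C(a,b),
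\end{equation}
and that given $A_n=a$, this marked subtree has the law of $(\tau_a,L_a)$. Since $a+3b+3=3n-2a$, we have
$$C(a,b)=\frac{(a+1)(2a+1)}{(n+1)(2n+1)}\Big(3-\frac{2a}n\Big).$$
We conclude that
\begin{equation}\label{eq:rec}
\text{given }A_n=a,\qquad W_n\ \text{has the law of}\ \Big(3-\frac{2a}{n}\Big)W_a.
\end{equation}

\subsection{A useful identity}

Let $X$ have the arcsine density $1/(\pi\sqrt{x(1-x)})$ on $(0,1)$. Given $X$, toss repeatedly a coin that shows heads with probability $X$, and let $K_n$ be the number of heads in the first $n$ tosses. The mean and variance of the binomial law give
\begin{equation}\label{eq:coin}
\E[K_n]=n/2,\qquad \E\,|K_n/n-X|\leq n^{-1/2}.
\end{equation}
Write $u_k=4^{-k}\binom{2k}k$. Two classical integrals, computed in Appendix A, are
\begin{equation}\label{eq:arcsine}
\pr(K_n=k)=u_ku_{n-k}\qquad\text{and}\qquad \kappa:=\E\Big[\frac{4X^2}{3-2X}\Big]=3\sqrt3-4=2-\gamma.
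\end{equation}
The first says that $K_n$ follows the discrete arcsine law \cite[Section III.4]{Feller}.

\begin{lem}\label{lem:identity}
Let $n\geq1$ and $\lambda_n=1/((2n+1)u_n)$. For $0\leq k\leq n$,
$$\pr(A_n<k)=\lambda_n\,\frac{k(2k+1)}n\,\pr(K_n=k).$$
Consequently, every function $f$ on $\{0,\dots,n\}$ satisfies
\begin{equation}\label{eq:key}
\E[f(A_n)]-f(n)=\lambda_n\,\E[R_nf(K_n)],
\end{equation}
where $R_nf(0)=0$ and $R_nf(k)=\frac{k(2k+1)}n\big(f(k-1)-f(k)\big)$ for $1\leq k\leq n$.
\end{lem}

\begin{proof}
Put $F(k)=k(2k+1)u_ku_{n-k}$ and let $a+b+1=n$. Using $u_{k+1}=\frac{2k+1}{2k+2}u_k$, we find
$$F(a+1)-F(a)=(2a+1)u_au_b\left(\frac{2a+3}2-\frac{a(2b+1)}{2(b+1)}\right)=(2a+1)u_au_b\,\frac{a+3b+3}{2(b+1)}.$$
Substituting $\Cat(k)=4^ku_k/(k+1)$ in~\eqref{eq:law} shows that the right-hand side is $F(n)\,\pr(A_n=a)$. Summing over $a<k$ gives $\pr(A_n<k)=F(k)/F(n)$, which is the first claim. For the second, take expectations in
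$f(A_n)-f(n)=\sum_{k=1}^n\mathbf 1_{A_n<k}\,(f(k-1)-f(k))$.
\end{proof}

The factor $\lambda_n$ will always cancel, so we never have to estimate it.

\section{Discrete fractal properties by induction}

\subsection{The typical mass of a random leaf}

We shall deduce Theorem~\ref{thm:main} from the following estimates by Chebyshev's inequality. All the implicit constants in this subsection are absolute.

\begin{prop}\label{prop:moments}
For $n\geq2$,
$$\E[\log M_n]=-\gamma\log n+O(1)\qquad\text{and}\qquad\E\big[(\log M_n+\gamma\log n)^2\big]=O(\log n).$$
\end{prop}

\begin{proof}
\textbf{Setup.} Let $H_n=\sum_{k=1}^n1/k$, with $H_0=0$, and put $Z_n=\log W_n-\kappa H_n$. Since $2-\kappa=\gamma$, the variable $Z_n$ differs from $\log M_n+\gamma\log n$ by a bounded deterministic term. It is thus enough to show that
$$m_n:=\E[Z_n]=O(1)\qquad\text{and}\qquad v_n:=\E[Z_n^2]=O(H_n).$$
We have $m_0=v_0=0$. For $n\geq1$, set
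$$D_n=H_n-H_{A_n},\qquad \Delta_n=\log(3-2A_n/n)-\kappa D_n.$$
These are functions of $A_n$, so~\eqref{eq:rec} gives
\begin{equation}\label{eq:mv}
m_n=\E[m_{A_n}]+\E[\Delta_n],\qquad v_n=\E[v_{A_n}]+2\,\E[\Delta_nm_{A_n}]+\E[\Delta_n^2].
\end{equation}

\medskip\noindent\textbf{Analysis of one step.} We claim that there is a constant $c$ such that, for all $n\geq1$,
\begin{equation}\label{eq:step}
|\Delta_n|\leq2D_n,\qquad \E[D_n^2]\leq6\,\E[D_n],\qquad |\E[\Delta_n]|\leq c\,n^{-1/2}\,\E[D_n].
\end{equation}
The first bound holds because $0\leq\log(3-2A_n/n)\leq2(n-A_n)/n\leq2D_n$ and $0\leq\kappa\leq2$. For the other two, we apply~\eqref{eq:key} to three functions that vanish at $n$.
\begin{itemize}
\item For $f(k)=H_n-H_k$ we have $R_nf(k)=(2k+\mathbf 1_{k\geq1})/n$. Since $\E[K_n]=n/2$,
$$\lambda_n\leq\E[D_n]\leq\lambda_n(1+1/n).$$
\item For $f(k)=(H_n-H_k)^2$ we have $f(k-1)-f(k)\leq\frac2k(H_n-H_{k-1})\leq2n/k^2$. Hence $R_nf\leq6$ and
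$$\E[D_n^2]\leq6\lambda_n.$$
\item For $f(k)=\log(3-2k/n)$, using $3n-2k\geq n$, we have uniformly in $0\leq k\leq n$
$$R_nf(k)=\frac{k(2k+1)}n\log\Big(1+\frac2{3n-2k}\Big)=\frac{4(k/n)^2}{3-2k/n}+O(1/n).$$
The function $4x^2/(3-2x)$ is Lipschitz on $[0,1]$, so by~\eqref{eq:coin} and~\eqref{eq:arcsine},
$$\E[\log(3-2A_n/n)]=\lambda_n\big(\kappa+O(n^{-1/2})\big).$$
\end{itemize}
The first and third items give $\E[\Delta_n]=O(\lambda_nn^{-1/2})$. As $\lambda_n\leq\E[D_n]$, this proves~\eqref{eq:step}.

\medskip\noindent\textbf{Two inductions and conclusion.} Let $S_n=\sum_{k=1}^nk^{-3/2}\leq3$, with $S_0=0$. Comparing the sums term by term shows that $n^{-1/2}D_n\leq S_n-S_{A_n}$. If $|m_a|\leq cS_a$ for all $a<n$, then~\eqref{eq:mv} and~\eqref{eq:step} give
$$|m_n|\leq c\,\E[S_{A_n}]+c\,\E[S_n-S_{A_n}]=cS_n.$$
Hence $|m_n|\leq3c$ for all $n$. By~\eqref{eq:step} again, $2\,\E[\Delta_nm_{A_n}]+\E[\Delta_n^2]\leq c'\,\E[D_n]$ with $c'=12c+24$. So if $v_a\leq c'H_a$ for all $a<n$, then
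$$v_n\leq c'\,\E[H_{A_n}]+c'\,\E[H_n-H_{A_n}]=c'H_n.$$
Hence $v_n\leq c'H_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_{n,\veps}$ be the set of leaves of $\tau_n$ whose mass lies in $[n^{-\gamma-\veps},n^{-\gamma+\veps}]$. By Proposition~\ref{prop:moments},
$$\E\big[1-\nu_{\tau_n}(G_{n,\veps})\big]=\pr\big(|\log M_n+\gamma\log n|>\veps\log n\big)=O\Big(\frac1{\veps^2\log n}\Big),$$
so $\nu_{\tau_n}(G_{n,\veps})\to1$ in probability. The total mass being $1$, the set $G_{n,\veps}$ has at most $n^{\gamma+\veps}$ elements, which gives the second assertion. Finally, every set $B$ of at most $n^{\gamma-\veps}$ leaves satisfies
$$\nu_{\tau_n}(B)\leq1-\nu_{\tau_n}(G_{n,\veps/2})+n^{\gamma-\veps}\,n^{-\gamma+\veps/2}.$$
The right-hand side does not depend on $B$ and tends to $0$ in probability.
\end{proof}

\subsection{Moments of the mass: the multifractal spectrum}

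We now apply~\eqref{eq:key} to one more function. The comparison argument that ends the proof below is that of \cite[Section 4.2]{CCS26}. What changes is the way we reach the limit~\eqref{eq:limit}.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
\textbf{The integral.} Put $\theta=2\alpha-\beta$ and $g(x)=\cc(x)^\alpha x^{-\beta}=(3-2x)^\alpha x^\theta$. By symmetry and the identity $\cc(x)+\cc(1-x)=1$,
$$I(\alpha,\beta)=2\int_0^1(g(x)-1)\,\frac{x^{1/2}(3-2x)}{(1-x)^{3/2}}\,\dd x.$$
This is finite for $\theta>-3/2$ and equal to $+\infty$ otherwise. By monotone convergence, $I(\alpha,\cdot)$ increases continuously and strictly from $-\infty$ to $+\infty$ on $(-\infty,2\alpha+3/2)$, so it has a unique zero. Assume from now on that $\theta>-3/2$. The fraction above is the derivative of $2x^{3/2}(1-x)^{-1/2}$. Integrating by parts, the boundary terms vanish and we get $I(\alpha,\beta)=-4\pi\,\E[X^2g'(X)]$.

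\medskip\noindent\textbf{Analysis of one step.} For real $y\in[0,n]$, let
$$f_n(y)=\Big(3-\frac{2y}n\Big)^\alpha\Big(\frac{y+1}{n+1}\Big)^\theta,\qquad\text{so that}\qquad f_n'(y)=f_n(y)\Big(\frac\theta{y+1}-\frac{2\alpha}{3n-2y}\Big).$$
We have $K_n/n\to X\in(0,1)$ almost surely. The mean value theorem therefore gives
$$R_nf_n(K_n)\longrightarrow-2X^2g'(X)\quad\text{a.s.},\qquad |R_nf_n(K_n)|\leq c_{\alpha,\theta}\Big(\frac{K_n+1}{n+1}\Big)^{\theta+1}.$$
These variables are uniformly integrable. This is clear if $\theta\geq-1$. Otherwise, choose $p>1$ such that $s=-p(\theta+1)<1/2$. Since
$$\E\Big[\frac{n+1}{K_n+1}\,\Big|\,X\Big]=\frac{1-(1-X)^{n+1}}X\leq\frac1X,$$
Jensen's inequality bounds their $p$th moments by $c_{\alpha,\theta}^p\,\E[X^{-s}]<\infty$. As $f_n(n)=1$, identity~\eqref{eq:key} now yields
\begin{equation}\label{eq:limit}
\frac{\E[f_n(A_n)]-1}{\lambda_n}\xrightarrow[n\to\infty]{}\frac{I(\alpha,\beta)}{2\pi}.
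\end{equation}

\medskip\noindent\textbf{Conclusion.} The positive numbers $e_n=(n+1)^{-\theta}\,\E[W_n^\alpha]$ are within constant factors of $(n+1)^\beta\,\E[M_n^\alpha]$, and~\eqref{eq:rec} gives $e_n=\E[f_n(A_n)\,e_{A_n}]$. If $\beta<\beta(\alpha)$, then~\eqref{eq:limit} shows that $e_n\leq\max_{a<n}e_a$ for all large $n$, so $(e_n)$ is bounded. If $\beta(\alpha)<\beta<2\alpha+3/2$, then likewise $e_n\geq\min_{a<n}e_a$ for all large $n$, so $(e_n)$ is bounded away from $0$. Hence $\E\big[\sum_l\nu_{\tau_n}(l)^{\alpha+1}\big]=\E[M_n^\alpha]=n^{-\beta(\alpha)+o(1)}$.
\end{proof}

\section*{Appendix A: the two integrals in \eqref{eq:arcsine}}

By Euler's Beta integral and the formula $\Gamma(k+\frac12)=\sqrt\pi\,k!\,u_k$,
$$\pr(K_n=k)=\frac1\pi\binom nk\int_0^1x^{k-1/2}(1-x)^{n-k-1/2}\,\dd x=\frac{\Gamma(k+\frac12)\,\Gamma(n-k+\frac12)}{\pi\,k!\,(n-k)!}=u_ku_{n-k}.$$
Next, write $X=(1-\cos\Theta)/2$ with $\Theta$ uniform on $(0,\pi)$. The substitution $z=\tan(\omega/2)$ gives
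$$\E\Big[\frac1{3-2X}\Big]=\frac1\pi\int_0^\pi\frac{\dd\omega}{2+\cos\omega}=\frac2\pi\int_0^\infty\frac{\dd z}{3+z^2}=\frac1{\sqrt3}.$$
Since $\frac{4x^2}{3-2x}=\frac9{3-2x}-3-2x$ and $\E[X]=\frac12$, we obtain $\kappa=3\sqrt3-4$.

\end{document}
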